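# Uniform Lipschitz estimates for strongly competing systems under the hypotheses of the linear theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of strongly competing elliptic systems satisfy the same gradient estimate as solutions of a single linear equation, uniformly in the competition rates. The diffusion matrix need only have Dini mean oscillation, and the forcing lies in $L^s$ with $s>N$. The couplings may be measurable, non-symmetric and sublinear. The solutions may change sign, and the dimension and the pattern of interactions are arbitrary. We also prove the estimate up to the boundary and for parabolic systems, and we show that our condition on the exponents cannot be dropped.

## 1. Introduction

### 1.1. Known results

Consider, in an open subset of $\mathbb R^N$, the system
$$-\operatorname{div}(A(x)\nabla u_i)=f_i(x,u_i)-\beta\,a(x)|u_i|^{\gamma-1}u_i\sum_{j\ne i}|u_j|^{\gamma+1},\qquad i=1,\dots,l. \tag{1}$$
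The question is whether solutions that are bounded independently of $\beta>0$ have gradients that are bounded independently of $\beta$. No more can be expected, because the limits as $\beta\to\infty$ are in general not $C^1$. The best previous results known to us are the following.

* Uniform $C^{0,\alpha}$ bounds, $\alpha<1$, are due to Noris, Tavares, Terracini and Verzini [NTTV]. Soave, Tavares, Terracini and Zilio [STTZ] extended them to all $\gamma>0$, to sign-changing solutions, and to components that compete in groups.
* Soave and Zilio [SZ] proved uniform Lipschitz bounds for positive solutions when $A=I$, the couplings are constant and symmetric, $|f_i|\le Cu_i$, $\gamma\ge1$ and $\gamma N/(\gamma+1)\le2$. They allow any $N$ if $f_i\le0$.
* Dias and Tavares [DT] proved uniform Lipschitz bounds for positive solutions when $A$ is Lipschitz, $a\in C^1$, $|f_i|\le Cu_i$, $\gamma\ge1$ and $\gamma N/(\gamma+1)<2$.
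* In 2025, Zhang and Zhang removed from [SZ] the dimension restriction and a compactness assumption on the $f_i$, and obtained global bounds. We rely on the account of that work in [Z, §1].
* Zhang [Z] proved interior and global Lipschitz bounds for positive solutions with the Lotka–Volterra couplings $\beta_{ij}a_{ij}u_i^{p_i}u_j^{p_j}$. There $A=I$, $p_i\ge1$, $\beta_{ij}=\beta_{ji}>0$, the $a_{ij}$ are positive constants, and the $f_i$ are bounded.
* For parabolic systems, uniform Hölder bounds are in [DWZ], and uniform Lipschitz bounds for symmetric Lotka–Volterra couplings are in [WZ].

### 1.2. New results

We study the more general system
$$-\operatorname{div}(A\nabla u_i)+\operatorname{sgn}(u_i)\sum_{j\ne i}G_{ij}=f_i,\qquad G_{ij}=\beta_{ij}\,a_{ij}(x)\,|u_i|^{p_{ij}}|u_j|^{q_{ij}}. \tag{2}$$
Solutions are weak solutions in $H^1\cap L^\infty$, of any sign. We write $\langle g\rangle_E$ for the average of $g$ over $E$. Norms and oscillations of $u$ and $f$ are maxima over the components. We make the following assumptions.

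* **(H1)** $A$ is symmetric, $\Lambda^{-1}I\le A\le\Lambda I$, and $\langle|A-\langle A\rangle_B|\rangle_B\le\omega(r)$ for every ball $B$ of radius $r\le1$ in the domain. Here $\omega$ is nondecreasing and $\int_0^1\omega(r)\,dr/r<\infty$.
* **(H2)** $\beta_{ij}=\beta_{ji}\in[0,\infty)$, and the $a_{ij}$ are measurable with $\Lambda^{-1}\le a_{ij}\le\Lambda$.
* **(H3)** $p_{ij}>0$ and $q_{ij}=p_{ji}+\kappa_{ij}$, where $\kappa_{ij}=\kappa_{ji}\ge0$.

Hölder continuous and Dini continuous elliptic matrices satisfy (H1). System (1) has $p_{ij}=\gamma$ and $\kappa_{ij}=1$. Lotka–Volterra systems have $\kappa_{ij}=0$.

**Theorem 1.** *Let $N\ge1$ and $N<s<\infty$, and assume (H1)–(H3). Every solution of (2) in $B_1$ satisfies*
$$\|\nabla u\|_{L^\infty(B_{1/2})}\le C\Big(\operatorname*{osc}_{B_1}u+\|f\|_{L^s(B_1)}\Big). \tag{3}$$
*The constant $C$ depends only on $N,l,s,\Lambda,\omega$ and the exponents. In particular it is independent of $(\beta_{ij})$.*

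**Theorem 2.** *Assume in addition that $\Omega$ is a bounded $C^{1,\mathrm{Dini}}$ domain and that $A$ is Dini continuous on $\overline\Omega$. Let $u$ solve (2) in $\Omega$, and let each component satisfy either $u_i=0$ on $\partial\Omega$ or $A\nabla u_i\cdot\nu=0$ on $\partial\Omega$. Then*
$$\|\nabla u\|_{L^\infty(\Omega)}\le C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^s(\Omega)}\big),$$
*with $C$ independent of $u$, $f$ and $(\beta_{ij})$. If all the conditions are of Dirichlet type, the term $\|u\|_{L^\infty}$ can be omitted.*

For $X=(x,t)$ and $Y=(y,t')$, put $\mathrm d(X,Y)=\max\{|x-y|,|t-t'|^{1/2}\}$ and $Q_r(X)=B_r(x)\times(t-r^2,t]$. Write $Q_r=Q_r(0)$.

**Theorem 3.** *Assume (H2) and (H3), with $a_{ij}=a_{ij}(x,t)$. Let $A(x,t)$ be symmetric, with $\Lambda^{-1}I\le A\le\Lambda I$ and $|A(X)-A(Y)|\le\Lambda\,\mathrm d(X,Y)^\alpha$ for some $\alpha\in(0,1)$. Every bounded weak solution of*
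$$\partial_tu_i-\operatorname{div}(A\nabla u_i)+\operatorname{sgn}(u_i)\sum_{j\ne i}G_{ij}=f_i\quad\text{in }Q_1$$
*satisfies*
$$|u(X)-u(Y)|\le C\Big(\operatorname*{osc}_{Q_1}u+\|f\|_{L^\infty(Q_1)}\Big)\mathrm d(X,Y)\qquad(X,Y\in Q_{1/2}),$$
*where $C$ depends only on $N,l,\Lambda,\alpha$ and the exponents.*

**Proposition 4.** *Let $N\ge2$, $l=2$, $A=I$, $a_{ij}=1$, $p_{ij}=p>0$ and $q_{ij}=q>0$. Then (3) holds uniformly in $\beta_{12}$ if and only if $q\ge p$.*

Theorem 1 contains the main theorem of [DT]: regard $f_i(x,u_i(x))$ as a given locally bounded function, and cover a compact set by small balls. It also contains the interior estimates of [SZ] and [Z]. We do not claim as new the removal of the dimension restriction for the Laplacian. To our knowledge, uniform Lipschitz bounds for (1) are new in each of the following situations:

1. $A$ is not Lipschitz, or the couplings are merely measurable or non-symmetric;
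2. the solutions change sign;
3. $0<\gamma<1$, which includes the critical exponent $\gamma=2/(N-2)$ for $N\ge5$;
4. the forcing lies only in $L^s$;
5. $\beta$ is replaced by an arbitrary symmetric nonnegative matrix, with zero entries allowed;
6. the system is parabolic, even with $A=I$ and $\gamma=1$.

When all $\beta_{ij}$ vanish, (3) is the linear estimate of Dong and Kim [DK]. Our constants come from compactness and are not explicit.

### 1.3. Method

As in [SZ], we argue by contradiction and rescale so that the gradient is at most one. We use no Almgren formula. The main observation is that, after this normalization, two competing components are *exactly* segregated above a constant level (Lemma 5(b)). Their truncations at that level are subsolutions with disjoint supports, so the argument of Alt, Caffarelli and Friedman [ACF] applies to them directly. This excludes blow-up limits with two unbounded phases.

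Given any other nonconstant limit, a Hopf-type barrier produces a nonconstant limit at a smaller scale, at which fewer couplings are infinitely strong. This cannot go on indefinitely. A different inductive choice of blow-up sequences appears in [Z].

## 2. Preliminaries

Write $L=\operatorname{div}(A\nabla\cdot)$ and $d_{ij}=p_{ij}+q_{ij}=d_{ji}$. We use the following linear result.

**(L)** *Let $A_n$ satisfy (H1) in an open set $D$, with the same $\Lambda$ and $\omega$. Suppose that $v_n$ is bounded in $H^1(D)$ and $\operatorname{div}(A_n\nabla v_n)$ is bounded in $L^s(D)$. Then $v_n\in C^1(D)$, and $(v_n)$ is relatively compact in $C^1_{\rm loc}(D)$.*

This is [DK, Theorem 1.5], together with the bounds for the gradient and its modulus of continuity given in its proof. To apply it, write the right-hand side as the divergence of the gradient of its Newtonian potential. That gradient lies in $C^{0,1-N/s}$. In particular, solutions of (2) are $C^1$.

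Kato's inequality gives, for every constant $c\ge0$,
$$L|u_i|\ge\sum_{j\ne i}G_{ij}-|f_i|,\qquad Lw\ge-|f_i|\quad\text{for }w=(\pm u_i-c)^+\text{ or }(|u_i|-c)^+. \tag{4}$$
If $N=1$, then (4) says that $A|u_i|'+\int_0^x|f_i|$ is nondecreasing. Comparing its values on $(-\frac12,\frac12)$ with those on $(-1,-\frac12)$ and $(\frac12,1)$ gives (3). **From now on $N\ge2$.**

By (H2) and (H3),
$$G_{ij}\le\Lambda^2\theta^{\kappa_{ij}}G_{ji}\quad\text{wherever }|u_j|\le\theta|u_i|. \tag{5}$$

The class of systems (2) is invariant under the following operations:

* changing the signs of $u_i$ and $f_i$ for one index $i$;
* replacing $u,f,\beta_{ij}$ by $cu,\ cf,\ c^{1-d_{ij}}\beta_{ij}$, where $c>0$;
* replacing $u$ by $u(y+r\,\cdot)/r$, where $0<r\le1$.

In the last case the rates become $\beta_{ij}r^{d_{ij}+1}$ and the modulus becomes $\omega(r\,\cdot)\le\omega$. The $L^s$ norm of the forcing is multiplied by $r^{1-N/s}$.

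Call a solution *normalized* in $D$ if every $u_i$ is $1$-Lipschitz in $D$ and $\|f\|_{L^s(D)}\le1$. The last operation preserves this property. When $\beta_{ij}>0$, define the length
$$\varepsilon_{ij}=\beta_{ij}^{-1/(d_{ij}+1)}.$$

**Lemma 5.** *There are constants $C$ and $K$, independent of $(\beta_{ij})$, such that every normalized solution in $D$ has the following properties.*

*(a) If $B_{2R}(y)\subset D$, then $\int_{B_R(y)}G_{ij}\le CR^{N-1}+\int_{B_{2R}(y)}|f_i|$.*

*(b) If $K\varepsilon_{ij}\le1$ and $B_{K\varepsilon_{ij}}(y)\subset D$, then $\min\{|u_i(y)|,|u_j(y)|\}\le K\varepsilon_{ij}$.*

*(c) If $B_1\subset D$ and $|u_i(0)|\ge1$, then $\|Lu_i\|_{L^s(B_{1/4})}\le C$.*

*Proof.* (a) Test (4) with a cutoff function and use $|\nabla u_i|\le1$.

(b) Put $r=K\varepsilon_{ij}$, and suppose that both values exceed $r$. Then $|u_i|,|u_j|\ge r/2$ in $B_{r/2}(y)$, and (a) gives
$$\beta_{ij}r^{d_{ij}+N}\le C(r^{N-1}+r^{N-N/s})\le Cr^{N-1}.$$
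Thus $K^{d_{ij}+1}\le C$, which is false for large $K$.

(c) Let $m=|u_i(0)|$, so that $m/2\le|u_i|\le3m/2$ in $B_{1/2}$. It suffices to bound each $G_{ij}$ in $L^s(B_{1/4})$.

If $|u_j(0)|\ge1$, then $\sup_{B_{1/2}}G_{ij}\le C\inf_{B_{1/2}}G_{ij}$, and this is bounded by (a).

Otherwise $v=|u_j|$ satisfies $v\le3/2\le3|u_i|$ in $B_{1/2}$. Put $p=p_{ji}$ and $b=\Lambda^{-1}\beta_{ij}(m/2)^{q_{ji}}$. By (4) and (5),
$$G_{ij}\le CG_{ji}\le Cbv^p,\qquad Lv\ge bv^p-|f_j|\qquad\text{in }B_{1/2}.$$
We localize an argument of Brezis and Strauss [BS]. Let $\zeta$ be a cutoff function in $B_{1/2}$ equal to $1$ on $B_{1/4}$. Test the last inequality with $\zeta^s\psi(v)$, where $\psi(v)=(b(v+\delta)^p)^{s-1}$ and $\delta>0$. The term containing $\psi'\ge0$ has a favorable sign, and $|\nabla v|\le1$. Hence
$$\int\zeta^sbv^p\psi(v)\le\int(|f_j|+C)\,\zeta^{s-1}\psi(v).$$
Letting $\delta\to0$ and using Hölder's inequality gives $\|\zeta bv^p\|_{L^s}\le C$. ∎

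**Lemma 6.** *Let $V,W\ge0$ be Lipschitz and subharmonic in $\mathbb R^N$, with neither identically zero. If $\langle V^pW^q\rangle_{B_R}\to0$ as $R\to\infty$ for some $p,q>0$, then both functions are unbounded.*

*Proof.* Suppose that $m=\sup V<\infty$. For each $x$,
$$V(x)\le\langle V\rangle_{B_R(x)}=\langle V\rangle_{B_R}+o(1).$$
Hence $\langle m-V\rangle_{B_R}\to0$, and the proportion of $B_R$ on which $V\ge m/2$ tends to $1$.

The function $M(R)=\sup_{B_R}W$ is nondecreasing, eventually positive, and $O(R)$. So there are $R_k\to\infty$ with $M(2R_k)\le4M(R_k)$. The mean value inequality gives $\langle W\rangle_{B_{2R_k}}\ge2cM(R_k)$, where $c=2^{-N-1}$. Therefore $W\ge cM(R_k)$ on a proportion at least $c/4$ of $B_{2R_k}$.

It follows that $\liminf_k\langle V^pW^q\rangle_{B_{2R_k}}>0$, a contradiction. The roles of $V$ and $W$ are symmetric. ∎

By a linear change of variables, Lemma 6 holds for any elliptic operator $\operatorname{div}(\bar A\nabla\cdot)$ with constant coefficients.

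## 3. A two-phase estimate

The next lemma follows the computation in [ACF]. The a priori Lipschitz bound makes the errors additive, and this is why (H1) suffices.

**Lemma 7.** *Let $A$ satisfy (H1) in $B_1$. Let $w_1,w_2\ge0$ be $1$-Lipschitz in $B_1$, with*
$$w_1w_2=0,\qquad w_1(0)=w_2(0)=0,\qquad Lw_k\ge-h,$$
*where $h\ge0$ and $\|h\|_{L^s}\le1$. Then, for $0<r\le1/(2\Lambda)$,*
$$\langle|\nabla w_1|^2\rangle_{B_r}\langle|\nabla w_2|^2\rangle_{B_r}\le C\Big(\sup_{B_1}w_1+\|h\|_{L^s}+\sum_{m\ge1}\omega(2^{-m})\Big),$$
*where $C=C(N,s,\Lambda)$.*

*Proof.* We use the Friedland–Hayman inequality [FH] in the following form. If $v_1,v_2$ are Lipschitz on $\partial B_\rho$ and $v_1v_2=0$, then there are $\alpha_1,\alpha_2\ge0$ with
$$\alpha_1+\alpha_2=2,\qquad \rho^2\int_{\partial B_\rho}|\nabla_{\rm tan}v_k|^2\ge\alpha_k(\alpha_k+N-2)\int_{\partial B_\rho}v_k^2. \tag{6}$$
The usual statement has $\alpha_1+\alpha_2\ge2$, and we have decreased the $\alpha_k$ to obtain equality.

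*The functional.* For a constant symmetric matrix $M$ with $\Lambda^{-1}I\le M\le\Lambda I$, and for $\rho<\Lambda^{-1/2}$, put
$$v_k(x)=w_k(M^{1/2}x),\qquad J_k(\rho)=\int_{B_\rho}|\nabla v_k|^2|x|^{2-N},\qquad\Phi(M,\rho)=\rho^{-4}J_1(\rho)J_2(\rho).$$
Then $|\nabla v_k|\le C$, $v_k\le C|x|$ and $J_k\le C\rho^2$. In the original variables,
$$J_k(\rho)=\int_{|M^{-1/2}z|<\rho}(\det M)^{-1/2}\,(M\nabla w_k\cdot\nabla w_k)\,|M^{-1/2}z|^{2-N}\,dz.$$
Replacing $M$ by another such matrix $M'$ changes the integrand by at most $C|M-M'||z|^{2-N}$. It changes the domain by a set of measure at most $C|M-M'|\rho^N$, on which $|z|\ge\rho/C$. Hence
$$|\Phi(M,\rho)-\Phi(M',\rho)|\le C|M-M'|. \tag{7}$$

*A differential inequality.* Put $\tilde A(x)=M^{-1/2}A(M^{1/2}x)M^{-1/2}$ and $\tilde h(x)=h(M^{1/2}x)$. Then $\operatorname{div}(\tilde A\nabla v_k)\ge-\tilde h$. Test this with $v_k|x|^{2-N}$ on $B_\rho\setminus B_\delta$ and let $\delta\to0$. The inner boundary term is $O(\delta^2)$. We write $\tilde A=I+(\tilde A-I)$ and use
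$$|\nabla(v_k|x|^{2-N})|\le C|x|^{2-N},\qquad\int_{B_\rho}v_k\nabla v_k\cdot\nabla|x|^{2-N}=\frac{2-N}2\rho^{1-N}\int_{\partial B_\rho}v_k^2.$$
For almost every $\rho$ this gives $J_k\le T_k+C\rho^2e(\rho)$, where
$$T_k=\rho^{1-N}\int_{\partial B_\rho}\Big(\rho\,v_k\partial_\nu v_k+\frac{N-2}2v_k^2\Big),$$
$$e(\rho)=\rho^{-2}\int_{B_\rho}\big(|\tilde A-I|\,|x|^{2-N}+\tilde h\,|x|^{3-N}\big)+\rho^{1-N}\int_{\partial B_\rho}|\tilde A-I|.$$
By (6) and the inequality $\rho^2(\partial_\nu v_k)^2+\alpha_k^2v_k^2\ge2\alpha_k\rho\,v_k\partial_\nu v_k$, we have
$$\rho J_k'\ge2\alpha_kT_k\ge2\alpha_kJ_k-C\rho^2e(\rho).$$
Since $\alpha_1+\alpha_2=2$ and $J_k\le C\rho^2$, it follows that
$$\partial_\rho\Phi(M,\rho)\ge-Ce(\rho)/\rho. \tag{8}$$

*Summation.* For $m\ge1$, let $M_m=\langle A\rangle_{B_{2^{-m}}}$ and $\rho_m=\Lambda^{-1/2}2^{-m}$. Then
$$B_{2^{-m}/\Lambda}\subset M_m^{1/2}B_{\rho_m}\subset B_{2^{-m}}.$$
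By (H1), $|M_{m+1}-M_m|\le C\omega(2^{-m})$. Hence
$$\langle|A-M_m|\rangle_{B_{2^{-m-k}}}\le C(k+1)\,\omega(2^{-m})\qquad(k\ge0).$$
Take $M=M_m$. Summing over dyadic annuli, and using Hölder's inequality for $\tilde h$, we obtain
$$\int_{\rho_{m+1}}^{\rho_m}e(\rho)\frac{d\rho}\rho\le C\epsilon_m,\qquad\epsilon_m=\omega(2^{-m})+2^{-m(1-N/s)}\|h\|_{L^s}.$$
By (7) and (8), $\Phi(M_{m+1},\rho_{m+1})\le\Phi(M_m,\rho_m)+C\epsilon_m$.

To bound the first term, test $Lw_1\ge-h$ with $\zeta w_1\min\{|x|^{2-N},k\}$, where $\zeta$ is a cutoff function equal to $1$ on $B_{1/2}$. Letting $k\to\infty$ gives
$$\Phi(M_1,\rho_1)\le C\int_{B_{1/2}}|\nabla w_1|^2|x|^{2-N}\le C\sup w_1\int_{B_1}\big(|x|^{1-N}+h|x|^{2-N}\big)\le C\sup w_1.$$
Thus $\Phi(M_m,\rho_m)\le C(\sup w_1+\sum_k\epsilon_k)$ for all $m$. If $2^{-m-1}<\Lambda r\le2^{-m}$, the product of averages in the statement is at most $C\Phi(M_m,\rho_m)$. ∎

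## 4. Blow-up limits are constant

A *small sequence* is a sequence of normalized solutions $u^n$ in $B_2$, with fixed $\Lambda$ and fixed exponents, such that
$$\operatorname*{osc}_{B_2}u^n\to0,\qquad\|f^n\|_{L^s(B_2)}\to0,$$
and such that $A^n$ satisfies (H1) with modulus $\omega(\rho_n\,\cdot)$, where $\rho_n\to0$. The couplings $\beta^n_{ij}$ and $a^n_{ij}$ may vary with $n$.

**Proposition 8.** *Let $(u^n)$ be a small sequence, let $y_n\to0$ and $r_n\to0^+$, and fix $i$. If $u_i^n(y_n+r_n\,\cdot)/r_n\to U$ locally uniformly in $\mathbb R^N$, then $U$ is constant.*

*Proof.* Call a choice of a subsequence, of points $y_n\to0$ and of radii $r_n\to0^+$ *bad* if both of the following hold:

* the limit $U$ exists and is nonconstant;
* for each $j\ne i$, the numbers $b_j^n=\beta^n_{ij}r_n^{d_{ij}+1}$ converge to some $b_j\in[0,\infty]$.

If the proposition fails, a bad choice exists. Take one for which the set
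$$S=\{j\ne i:\ b_j=\infty\}$$
has as few elements as possible. Passing to further subsequences does not change $S$.

Put $U^n=u^n(y_n+r_n\,\cdot)/r_n$ in $B_{1/r_n}$. Denote its matrix, operator, interaction terms and forcing by $A_n$, $L_n$, $G^n_{jk}$ and $F^n$. Then $F^n\to0$ in $L^s$. The mean oscillation of $A_n$ on each fixed ball tends to zero. So we may assume that $A_n\to\bar A$ in $L^2_{\rm loc}$, with $\bar A$ constant. Put $\bar L=\operatorname{div}(\bar A\nabla\cdot)$.

For each $j$ we may also assume that either $|U_j^n(0)|\to\infty$, or $U_j^n$ converges locally uniformly to a function $U_j$. Since the gradients are bounded, (4) passes to the limit. Thus $|U|$ and these $|U_j|$ are $\bar L$-subharmonic.

**Step 1. There are not two unbounded phases.** We claim:

(i) $U$ is bounded above or bounded below.

(ii) If $0<b_j<\infty$ and $U_j^n\to U_j$, then $U$ or $U_j$ is bounded.

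For (i), choose $c\ge\sup_n|U_i^n(0)|$ and put
$$w_1=(u_i^n-cr_n)^+,\qquad w_2=(-u_i^n-cr_n)^+.$$
For (ii), note that $\varepsilon^n_{ij}/r_n$ is bounded. Choose $c$ larger than $|U_i^n(0)|$, $|U_j^n(0)|$ and $K\varepsilon_{ij}^n/r_n$ for all large $n$, and put
$$w_1=(|u_i^n|-cr_n)^+,\qquad w_2=(|u_j^n|-cr_n)^+.$$
In both cases $w_1(y_n)=w_2(y_n)=0$ and $w_1w_2=0$ in $B_1(y_n)$. In case (ii) the last assertion is Lemma 5(b). Also $\sup w_1\le\operatorname{osc}u^n$.

By (4), Lemma 7 applies in $B_1(y_n)$. Its right-hand side tends to zero, because the sequence is small and $\sum_m\omega(2^{-m}\rho_n)\to0$.

Let $W_k$ be the limit of $w_k(y_n+r_n\,\cdot)/r_n$. Taking $r=Rr_n$ in Lemma 7 and using weak lower semicontinuity, we get
$$\int_{B_R}|\nabla W_1|^2\int_{B_R}|\nabla W_2|^2=0\quad\text{for every }R.$$
Since $W_k(0)=0$, one of the $W_k$ vanishes identically. This proves (i) and (ii).

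**Step 2. If $j\notin S$, then $G^n_{ij}\to0$ in $L^\infty_{\rm loc}$.** Write $p=p_{ij}$ and $q=q_{ij}$. By Lemma 5(a),
$$\limsup_n\ b_j^n\int_{B_R}|U_i^n|^p|U_j^n|^q\le CR^{N-1}\quad\text{for every }R. \tag{9}$$

Suppose first that $U_j^n\to U_j$. If $b_j=0$, the claim is clear. If $b_j>0$, then (9), Lemma 6 and Step 1(ii) force $U_j\equiv0$, and the claim follows.

Suppose next that $|U_j^n(0)|\to\infty$. Then $|U_j^n|/|U_j^n(0)|\to1$ locally uniformly, so it suffices to show that $b_j^n|U_j^n(0)|^q\to0$. If this fails, (9) gives $\langle|U|^p\rangle_{B_R}\to0$. That contradicts Lemma 6 for the pair $(|U|,1)$.

**Step 3. The set $S$ is nonempty and $U$ has a zero.** If $S$ were empty, Step 2 would give $\bar LU=0$. By Step 1(i) and Liouville's theorem, $U$ would be constant.

We may therefore define
$$r_n'=\max_{j\in S}\varepsilon^n_{ij},\qquad\delta_n=r_n'/r_n\to0.$$
Along a subsequence the maximum is attained at a fixed index $j_0$. After changing the sign of $u_i^n$ if necessary, $U$ is positive somewhere. Put
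$$P_n=\{U_i^n>K\delta_n\},\qquad Z_n=U_i^n-\Lambda^2\sum_{j\in S}|U_j^n|.$$
The function $Z_n$ is a local version of the combination $\widehat u_i$ used for Lotka–Volterra systems in [CTV].

For $j\in S$, Lemma 5(b) gives $|U_j^n|\le K\delta_n<U_i^n$ in $P_n$. So $G^n_{ij}\le\Lambda^2G^n_{ji}$ there, by (5). Using (4), and setting $C_0=l\Lambda^2K$, we obtain
$$L_nZ_n\le h_n\ \text{ in }P_n,\qquad U_i^n-C_0\delta_n\le Z_n\le U_i^n\ \text{ on }\overline{P_n}, \tag{10}$$
where
$$h_n=\sum_{j\notin S,\ j\ne i}G^n_{ij}+|F_i^n|+\Lambda^2\sum_{j\in S}|F^n_j|.$$
By Step 2, $h_n\to0$ in $L^s_{\rm loc}$.

If $U>0$ everywhere, then (10) gives $\bar LU\le0$ in $\mathbb R^N$. Since also $\bar LU\ge0$, the function $U$ would be constant. Hence $U$ has a zero.

**Step 4. A point of linear growth.** We show that, along a subsequence, there are a bounded sequence $\xi_n$, a unit vector $e$ and constants $c,\sigma_0>0$ such that
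$$|U_i^n(\xi_n)|\le C\delta_n,\qquad U_i^n(\xi_n+\sigma e)\ge c\sigma-C_0\delta_n\quad(0<\sigma<\sigma_0). \tag{11}$$

Choose $z$ with $U(z)>0$, and let $E_r=\{x:|\bar A^{-1/2}(x-z)|<r\}$. By Step 3 there is $R$ such that $U>0$ in $E_R$ and $U(x_*)=0$ for some $x_*\in\partial E_R$. Put $T=\overline{E_{2R}}\setminus E_{R/2}$. Let $\phi$ be a positive multiple of the fundamental solution of $-\bar L$ with pole $z$, so small that
$$\operatorname*{osc}_T\phi<\min_{\partial E_{R/2}}U.$$
The function $\phi$ is constant on each $\partial E_r$, decreases strictly with $r$, and has nonzero gradient.

In $E_{4R}\setminus\overline{E_{R/4}}$, solve $L_n\phi_n=h_n$ with boundary values $\phi$. The energy estimate gives
$$\|\phi_n-\phi\|_{H^1}\le C\big(\|A_n-\bar A\|_{L^2}+\|h_n\|_{L^2}\big)\to0.$$
By (L), $\phi_n\to\phi$ in $C^1(T)$.

Let $\xi_n$ maximize $\phi_n$ on the compact set $(T\setminus P_n)\cup\partial E_{2R}$, and put $\mu_n=\phi_n(\xi_n)$. Then
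$$D_n=\{x\in\operatorname{int}T:\ \phi_n(x)>\mu_n\}\subset P_n.$$
For large $n$ we have $U_i^n\ge\phi_n-\mu_n$ on $\partial D_n$. At points of $\partial E_{R/2}$ this follows from the choice of $\phi$. At all other points of $\partial D_n$ we have $\phi_n=\mu_n$ and $U_i^n\ge0$. By (10) and the weak maximum principle,
$$U_i^n\ge Z_n\ge\phi_n-\mu_n-C_0\delta_n\quad\text{in }D_n. \tag{12}$$

We now locate $\xi_n$. Either $\phi_n(x_*)\le\mu_n$, or (12) holds at $x_*$. Since $U(x_*)=0$, it follows that $\liminf\mu_n\ge\phi(x_*)$. Along a subsequence, therefore, $\xi_n\to\xi\in\overline{E_R}$. In particular $\xi_n\notin\partial E_{2R}$ for large $n$, so $U_i^n(\xi_n)\le K\delta_n$. This gives $U(\xi)\le0$, and hence $\xi\in\partial E_R\subset\operatorname{int}T$.

Put $e=\nabla\phi(\xi)/|\nabla\phi(\xi)|$. By the $C^1$ convergence there are $c,\sigma_0>0$ such that, for large $n$ and $0<\sigma<\sigma_0$,
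$$\xi_n+\sigma e\in\operatorname{int}T,\qquad\phi_n(\xi_n+\sigma e)\ge\mu_n+c\sigma.$$
These points lie in $D_n$, so (12) gives the second part of (11). Letting $\sigma\to0$ gives $U^n_i(\xi_n)\ge-C_0\delta_n$, which completes the first part.

**Step 5. Descent.** Put $y_n'=y_n+r_n\xi_n$, which tends to $0$, and
$$V_n(x)=\frac{u_i^n(y_n'+r_n'x)}{r_n'}=\frac{U_i^n(\xi_n+\delta_nx)}{\delta_n}.$$
These functions are $1$-Lipschitz. By (11), a subsequence converges locally uniformly to a function $V$ with $V(\sigma e)\ge c\sigma-C_0$ for all $\sigma>0$. So $V$ is nonconstant, and $(y_n',r_n')$ is a bad choice along a further subsequence.

The new rates $\beta^n_{ij}(r_n')^{d_{ij}+1}$ are bounded for $j\notin S$, because $r_n'\le r_n$. For $j=j_0$ the new rate equals $1$. The new set of infinite rates is therefore contained in $S\setminus\{j_0\}$. This contradicts the minimality of $S$. ∎

## 5. Proof of Theorem 1

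Suppose that (3) fails. After multiplying by constants, we obtain solutions $u^n$ with $\operatorname{osc}_{B_1}u^n+\|f^n\|_{L^s(B_1)}\le1$ and
$$m_n=\max_j\max_{|x|\le3/4}\big(\tfrac34-|x|\big)|\nabla u_j^n(x)|\to\infty.$$
Along a subsequence, there is a fixed $i$ for which the open set where $(\frac34-|x|)|\nabla u_i^n|>m_n/2$ is nonempty. The function $u_i^n$ cannot vanish identically on this set. Choose a point $x_n$ in it with $u_i^n(x_n)\ne0$, and put
$$\ell_n=\tfrac34-|x_n|,\qquad\rho_n=\frac{\ell_n}{\sqrt{m_n}},\qquad v^n(x)=\frac{u^n(x_n+\rho_nx)}{2\sqrt{m_n}}.$$
In $B_{\ell_n/2}(x_n)$ we have $|\nabla u_j^n|\le2m_n/\ell_n$ for all $j$. Hence, for large $n$, $(v^n)$ is a small sequence, with
$$v_i^n(0)\ne0,\qquad|\nabla v_i^n(0)|\ge\tfrac14.$$

Let $o_n=\operatorname{osc}_{B_2}v^n$, and put
$$r_n=\min\{|v_i^n(0)|,\sqrt{o_n}\},\qquad U^n=v^n(r_n\,\cdot)/r_n.$$
Then $r_n\to0^+$ and $|U_i^n(0)|\ge1$. By Lemma 5(c) and (L), a subsequence of $U_i^n-U_i^n(0)$ converges in $C^1(B_{1/8})$. The limit has gradient of length at least $1/4$ at the origin, so it is nonconstant.

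If $r_n=\sqrt{o_n}$ for infinitely many $n$, then $\operatorname{osc}_{B_1}U_i^n\le\sqrt{o_n}\to0$ for these $n$, which is impossible. So $|U_i^n(0)|=1$ for large $n$. A subsequence of $U_i^n$ then converges locally uniformly in $\mathbb R^N$ to a nonconstant function. This contradicts Proposition 8. ∎

## 6. The boundary estimate and sharpness

*Proof of Theorem 2.* Since Theorem 1 allows sign changes and Dini coefficients, we can argue by reflection.

A $C^{1,\mathrm{Dini}}$ change of variables $\Psi$ preserves the form of (2), the rates $\beta_{ij}$ and the boundary conditions. The matrix becomes $D\Psi\,A\,D\Psi^T/|\det D\Psi|$, which is again Dini continuous. The functions $a_{ij}$ and $f_i$ are divided by $|\det D\Psi|$. So we may assume that, near a given boundary point, the domain is $\{x_N>0\}$.

We next arrange that $A_{kN}=0$ on $\{x_N=0\}$ for $k<N$. Put $g_k(x')=-A_{kN}(x',0)/A_{NN}(x',0)$. Take $\eta\in C_c^\infty(\mathbb R^{N-1})$ with $\int\eta=1$, and set
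$$\Psi(x)=(x'+\psi(x),x_N),\qquad\psi(x)=x_N\int g(x'-x_Nz)\,\eta(z)\,dz.$$
Integration by parts, first for smooth $g$ and then by uniform approximation, gives
$$\partial_k\psi=\int g(x'-x_Nz)\,\partial_k\eta\,dz\quad(k<N),\qquad\partial_N\psi=\int g(x'-x_Nz)\big(\eta-\operatorname{div}(z\eta)\big)\,dz.$$
Thus $\Psi\in C^{1,\mathrm{Dini}}$, and on $\{x_N=0\}$ we have $\partial_k\psi=0$ and $\partial_N\psi=g$. So $\Psi$ is a local diffeomorphism that preserves $x_N$. On $\{x_N=0\}$, the $(k,N)$ entry of the new matrix is $A_{kN}+g_kA_{NN}=0$.

Let $\mathcal R=\operatorname{diag}(1,\dots,1,-1)$, and extend $A$ by $A(\mathcal Rx)=\mathcal RA(x)\mathcal R$. The extension is continuous across $\{x_N=0\}$, hence Dini continuous. Extend the $a_{ij}$ evenly. Extend $u_i$ and $f_i$ oddly for Dirichlet components and evenly for the others.

Every $G_{ij}$ is then even, so the extension solves (2) in a full ball. Theorem 1 and a finite covering of $\overline\Omega$ give the estimate. For a Dirichlet component, (4) and the weak maximum principle [GT, Theorem 8.16] give $\|u_i\|_{L^\infty}\le C\|f_i\|_{L^s}$. This proves the last assertion. ∎

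*Proof of Proposition 4.* If $q\ge p$, apply Theorem 1. Suppose that $q<p$. For $0<\eta<1/2$, the function $u_1=(|x|^2+\eta^2)^{1/4}$ is smooth and positive, and $\Delta u_1>0$ because $N\ge2$. Put
$$\varphi=(u_1^{-p}\Delta u_1)^{1/q},\qquad u_2=\delta\varphi,\qquad\beta_{12}=\delta^{-q}.$$
Then (2) holds with $f_1=0$ and $f_2=-\delta\Delta\varphi+\delta^{p-q}\varphi^pu_1^q$. For $\delta=\delta(\eta)$ small enough, $u_2\le1$ and $|f_2|\le1$ in $B_1$. The right-hand side of (3) is thus bounded independently of $\eta$, while $|\nabla u_1|\ge c\,\eta^{-1/2}$ on $\{|x|=\eta\}$. ∎

## 7. Proof of Theorem 3

We follow Sections 2, 4 and 5, giving each argument that changes. By adding a dummy variable we may assume $N\ge2$. Put $H=\operatorname{div}(A\nabla\cdot)-\partial_t$, and fix $s\in(N+2,\infty)$.

Balls are replaced by the cylinders $Q_r(X)$, rescalings are parabolic, and "Lipschitz" refers to $\mathrm d$. A solution is normalized if its components are $1$-Lipschitz and $|f_i|\le1$. In a small sequence, $\operatorname{osc}_{Q_2}u^n$ and $\|f^n\|_{L^\infty}$ tend to zero, and $A^n$ satisfies the hypotheses of Theorem 3. Blow-up limits are defined on $\mathbb R^N\times(-\infty,0]$. Inequality (4) holds with $H$ in place of $L$.

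### 7.1. Two cited results

The interior Schauder estimate [Li, Chapter IV] replaces (L).

**(L′)** *If $Hv=h+\operatorname{div}g$ in $Q_1$, then for some $\sigma>0$*
$$\|v\|_{C^{1+\sigma,(1+\sigma)/2}(Q_{1/2})}\le C\big(\|v\|_{L^\infty}+\|h\|_{L^s}+\|g\|_{C^{\alpha,\alpha/2}}\big).$$

The localized almost monotonicity theorem of Matevosyan and Petrosyan [MP] replaces Lemma 7. For Hölder coefficients it gives the following.

**(MP)** *Let $A(0)=I$. Let $w_1,w_2$ be continuous in $Q_1$, with $0\le w_k\le1$, $w_1w_2=0$ and $Hw_k\ge-1$. Let $\zeta(x)$ be a fixed cutoff function supported in $B_{3/4}$ and equal to $1$ on $B_{1/2}$, and let $\Gamma$ be the heat kernel. Then*
$$r^{-4}\prod_{k=1}^2\int_{-r^2}^0\!\int|\nabla(\zeta w_k)|^2\,\Gamma(x,-t)\,dx\,dt\le C\qquad(0<r\le r_0),$$
*where $C$ and $r_0$ depend only on $N,\Lambda,\alpha,\zeta$.*

A linear change of variables removes the condition $A(0)=I$. Bounding $\Gamma$ from below then gives, for $0<\theta<1$ and a possibly smaller $r_0$,
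$$\prod_{k=1}^2\langle|\nabla w_k|^2\rangle_{B_r\times(-r^2,-\theta r^2)}\le C_\theta\qquad(0<r\le r_0). \tag{13}$$

### 7.2. Lemmas 5 and 6

In Lemma 5(a), test with a spatial cutoff function over a time interval of length $R^2$. Over this interval $|u_i|$ changes by at most $R$. Hence
$$\int_{Q_R}G_{ij}\le CR^{N+1}+\int_{Q_{2R}}|f_i|.$$
Part (b) follows as before, now from $\beta_{ij}r^{d_{ij}+N+2}\le Cr^{N+1}$.

In part (c), take a cutoff function $\zeta$ that vanishes near the parabolic boundary of $Q_{1/2}$. Let $\Theta(v)=\int_0^v\psi$. Since $v\le3/2$, we have $0\le\Theta(v)\le\frac32\psi(v)$. The new term on the left therefore satisfies
$$\int\zeta^s\,\partial_t\Theta(v)\ge-C\int\zeta^{s-1}\psi(v),$$
as is justified by Steklov averaging. The rest of the proof is unchanged.

Lemma 6 holds for subcaloric functions on $\mathbb R^N\times(-\infty,0]$, with averages over $Q_R$. Indeed, if $m=\sup V<\infty$, then
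$$(m-V)(x_0,t_0)\ge\int\Gamma(x_0-x,t_0-t)\,(m-V)(x,t)\,dx\qquad(t<t_0).$$
Using this for $-R^2<t<-\theta R^2$ gives
$$\limsup_{R\to\infty}\langle m-V\rangle_{Q_R}\le C_\theta\,(m-V)(x_0,t_0)+\theta m.$$
Take the infimum over $(x_0,t_0)$, and then let $\theta\to0$. We get $\langle m-V\rangle_{Q_R}\to0$. For $W$, the local maximum principle $\sup_{Q_R}W\le C\langle W\rangle_{Q_{2R}}$ replaces the mean value inequality.

### 7.3. Proposition 8

Now $A_n\to\bar A$ in $C^{\alpha,\alpha/2}_{\rm loc}$. Write $H_n$ and $\bar H$ for the corresponding operators.

*Step 1.* Define $w_1,w_2$ as before, and apply (13) to $w_k/\epsilon_n$, where $\epsilon_n=\operatorname{osc}u^n+\|f^n\|_{L^\infty}\to0$. Take $r=Rr_n$ and pass to the limit. Since $R$ and $\theta$ are arbitrary, one of the limits, say $W_1$, is independent of $x$. Being subcaloric, it is nonincreasing in $t$.

If $W_1\not\equiv0$, then $W_1>0$ at all sufficiently negative times. So $W_2=0$ at those times, and $W_2\equiv0$ by the maximum principle for functions of linear growth. This proves (i) and (ii).

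*Steps 2 and 3.* These steps use only (4), (5), Lemmas 5 and 6, Step 1 and Liouville's theorem. The needed form of Liouville's theorem follows from interior derivative estimates on large cylinders. They show that a Lipschitz solution of $\bar HU=0$ on $\mathbb R^N\times(-\infty,0]$ is affine in $x$ and independent of $t$. It is therefore constant if it is bounded on one side.

We conclude that $S\ne\emptyset$, that (10) holds with $H_n$ in place of $L_n$, and that $h_n\to0$ in $L^\infty_{\rm loc}$. Moreover $U$ is positive somewhere and vanishes at some point $(x_*,t_*)$.

*Step 4.* Since $U^+$ is subcaloric and not identically zero, there is a point $(x_0,t_0)$ with $t_0<t_*$ and $U(x_0,t_0)>0$. Choose $R$ such that $U(\cdot,t_0)>0$ on $\overline{B_{2R}(x_0)}$. Let $z(t)$ be affine, with $z(t_0)=x_0$ and $z(t_*)=x_*$. Write $y=x-z(t)$, and put
$$\phi=\eta\,e^{-\mu t}\big(e^{-\lambda|y|^2}-e^{-\lambda R^2}\big).$$
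A computation gives
$$\eta^{-1}e^{\mu t}\bar H\phi=e^{-\lambda|y|^2}\big(4\lambda^2\bar Ay\cdot y-2\lambda\operatorname{tr}\bar A-2\lambda\,y\cdot z'\big)+\mu\big(e^{-\lambda|y|^2}-e^{-\lambda R^2}\big).$$
Choose $\lambda$ so large that the first term is positive for $R/2\le|y|\le R$. Then choose $\mu>0$ so large that the sum is positive for $|y|\le R$. By continuity there is $R'\in(R,2R)$ such that $\bar H\phi>0$ on
$$T=\{|y|\le R',\ t_0\le t\le t_*\}.$$
Finally, choose $\eta>0$ so small that $\phi<U$ on $T\cap\{t=t_0\}$.

In a large cylinder containing $T$, solve
$$H_n\chi_n=h_n+\operatorname{div}\big((\bar A-A_n)\nabla\phi\big)$$
with zero data on the parabolic boundary. By the weak maximum principle and (L′), $\chi_n$ and $\nabla\chi_n$ tend to zero uniformly on $T$. Put $\phi_n=\phi+\chi_n$, so that $H_n\phi_n\ge h_n$ in $T$. For large $n$:

* $\phi_n<0$ on the lateral boundary of $T$;
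* $\nabla\phi_n\ne0$ on $T\cap\{\phi_n=0\}$;
* $U_i^n>\max\{\phi_n,K\delta_n\}$ on $T\cap\{t=t_0\}$.

Let $\tau_n>t_0$ be the first time at which $T\cap\{\phi_n\ge0\}$ contains a point outside $P_n$. If there is no such time, put $\tau_n=t_*$. Apply (10) and the maximum principle in $T\cap\{\phi_n>0,\ t<\tau_n\}$, and pass to the closure. This gives
$$U_i^n\ge\phi_n-C_0\delta_n\quad\text{on }T\cap\{\phi_n\ge0,\ t\le\tau_n\}. \tag{14}$$
Since $U(x_*,t_*)=0<\phi(x_*,t_*)$, we must have $\tau_n<t_*$ for large $n$. So there is a point $(\xi_n,\tau_n)\in T$ at which $\phi_n\ge0$ and $U_i^n\le K\delta_n$.

By (14), $|U_i^n(\xi_n,\tau_n)|\le C\delta_n$ and $\phi_n(\xi_n,\tau_n)\to0$. A subsequence of these points therefore converges to a point with $|y|=R$, where $\nabla\phi\ne0$. Let $e$ be the direction of that gradient. For some $c,\sigma_0>0$, (14) yields
$$U_i^n(\xi_n+\sigma e,\tau_n)\ge c\sigma-C_0\delta_n\qquad(0<\sigma<\sigma_0).$$
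This is (11). Step 5, centered at $(\xi_n,\tau_n)$, completes the proof of the parabolic form of Proposition 8.

### 7.4. Conclusion

Suppose that Theorem 3 fails, and normalize so that $\operatorname{osc}u^n+\|f^n\|_{L^\infty}\le1$. Put $\ell(X,Y)=\frac34-\max\{\mathrm d(X,0),\mathrm d(Y,0)\}$. Then
$$m_n=\max_j\ \sup_{X\ne Y\in Q_{3/4}}\ell(X,Y)\,\frac{|u_j^n(X)-u_j^n(Y)|}{\mathrm d(X,Y)}$$
is finite by (L′), and $m_n\to\infty$.

Choose an index $i$ and points $X_n,Y_n$ that give at least $m_n/2$, with $X_n$ not earlier than $Y_n$. Along a subsequence, $i$ is fixed. Put $\ell_n=\ell(X_n,Y_n)$. Then $\mathrm d(X_n,Y_n)\le2\ell_n/m_n$, and every $u_j^n$ is $(2m_n/\ell_n)$-Lipschitz in $Q_{\ell_n/2}(X_n)$.

Rescale at $X_n$ as in Section 5. We obtain a small sequence $v^n$ and points $Y_n'\in Q_2$ such that
$$|v_i^n(Y_n')-v_i^n(0)|\ge e_n/4,\qquad e_n=\mathrm d(Y_n',0)>0.$$
In particular $e_n\le4o_n$, where $o_n=\operatorname{osc}_{Q_2}v^n$.

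If $|v_i^n(0)|/e_n$ is bounded along a subsequence, then the blow-up at scale $e_n$ has a nonconstant limit. This contradicts Section 7.3.

Otherwise put $r_n=\min\{|v_i^n(0)|,\sqrt{o_n}\}$, so that $e_n/r_n\to0$. Let $U^n$ be the blow-up at scale $r_n$. By Lemma 5(c) and (L′), $U_i^n-U_i^n(0)$ is bounded in $C^{1+\sigma,(1+\sigma)/2}(Q_{1/8})$. Hence
$$\tfrac14\le|\nabla U_i^n(0)|+C(e_n/r_n)^\sigma.$$
A subsequence of $U_i^n-U_i^n(0)$ thus has a nonconstant limit. The last paragraph of Section 5 now gives a contradiction. ∎
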